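\documentclass{llncs}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}

\newcommand{\X}{\mathsf{X}}
\newcommand{\U}{\mathbin{\mathsf{U}}}
\newcommand{\R}{\mathbin{\mathsf{R}}}
\newcommand{\Y}{\mathsf{Y}}
\newcommand{\Since}{\mathbin{\mathsf{S}}}
\newcommand{\F}{\mathsf{F}}
\newcommand{\G}{\mathsf{G}}
\newcommand{\Fs}{\mathsf{F}_{\!\mathsf{s}}}
\newcommand{\Gs}{\mathsf{G}_{\mathsf{s}}}
\newcommand{\true}{\mathit{tt}}
\newcommand{\false}{\mathit{ff}}
\newcommand{\mA}{\mathcal{A}}
\newcommand{\mD}{\mathcal{D}}
\newcommand{\mP}{\mathcal{P}}
\newcommand{\mO}{\mathcal{O}}
\newcommand{\mZ}{\mathcal{Z}}
\newcommand{\bits}{\{0,1\}}
\newcommand{\inn}{\mathit{in}}
\newcommand{\Send}{\textsc{Send}}

\begin{document}

\title{Translation of LTL to Deterministic Rabin and Parity Automata:
  Tight Bounds for the Whole Logic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
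\maketitle

\begin{abstract}
  Deterministic $\omega$-automata for formulae of linear temporal logic (LTL)
  can be doubly exponentially large. Determinization of B\"uchi automata gives
  the bound $2^{\mO(n2^n)}$, and $2^{\mO(2^n\log n)}$ is known for the fragment
  LTL($\Fs,\Gs$). We translate every very weak alternating automaton with $n$
  states, and hence every LTL formula in positive normal form with $n$ temporal
  subformulae, to a deterministic parity automaton with
  $2^{\mO(2^n/\sqrt n)}$ states and $\mO(2^{n/2})$ priorities. The exponent and
  the number of priorities are both optimal up to a constant factor. For the
  may/must alternating automata corresponding to LTL($\Fs,\Gs$), we also find
  the constant in the exponent: the worst-case size is $D(n)^{1+o(1)}$, where
  $D(n)$ is the Dedekind number. With unrestricted negation and past operators,
  the worst-case size is $2^{\Theta(2^n)}$. All the results hold for Rabin
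  automata as well.
\end{abstract}

\section{Introduction}

Standard algorithms for reactive synthesis and for quantitative analysis of
Markov decision processes take a specification in \emph{linear temporal logic
(LTL)} and first convert it to a deterministic $\omega$-automaton, usually a
\emph{deterministic Rabin automaton (DRA)} or a \emph{deterministic parity
automaton (DPA)}. Their cost then depends on the number of states of the
automaton and on the size of its acceptance condition. The number of states is
known to be $2^{2^{\Theta(n)}}$ in the worst case~\cite{AT04,KR10}. This
estimate fixes the \emph{logarithm} of the size only up to a polynomial. We
determine the logarithm up to a constant factor, where $n$ is the number of
temporal subformulae.

Existing translations fall into two groups. Those in the first group build a
nondeterministic generalized B\"uchi automaton with $\mO(2^n)$ states and
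determinize it by a variant of Safra's construction~\cite{Saf88,Pit07,SV12}.
They handle all of LTL and yield $2^{\mO(n2^n)}$ states. As far as we know, no
better bound for the whole logic has been published.

Translations in the second group exploit the structure of the formula.
K\v{r}et\'{\i}nsk\'{y} and Esparza~\cite{KE12} treated the fragment
LTL($\F,\G$). Babiak, Blahoudek, K\v{r}et\'{\i}nsk\'{y}, and
Strej\v{c}ek~\cite{BBKS13} covered the larger fragment LTL($\Fs,\Gs$) by means
of \emph{may/must alternating automata (MMAA)}, a subclass of \emph{very weak
alternating automata (VWAA)}. They turn an MMAA with $n$ states into a DRA with
$2^{\mO(2^n\log n)}$ states and $2^n$ Rabin pairs. Later translations reach the
whole of LTL, through the Master Theorem of Esparza, K\v{r}et\'{\i}nsk\'{y}, and
Sickert~\cite{EKS20}, limit-deterministic automata~\cite{EKRS22}, normal
forms~\cite{SE20}, or natural colors~\cite{EK26}, and they have been extended to
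past operators~\cite{ALP24,LP26}. They are asymptotically optimal in the sense
of the estimate $2^{2^{\Theta(n)}}$, and the DRA of~\cite{EKS20,ALP24} have at
most $2^n$ pairs.

Our main translation belongs to the second group. It has three steps:
\begin{enumerate}
\item The formula is converted to a VWAA $\mA$ in the standard way.
\item We describe a procedure that passes pieces of the input down a binary
  tree. A node of depth $k$ represents a guess about the limit behavior of the
  $k$ lowest states of $\mA$, and it buffers the input until it can evaluate
  the next state. A clearing rule ensures that only $\mO(2^{k/2})$ nodes of
  depth $k$ are in use at any time.
\item A buffer of depth $k$ is replaced by monotone functions of at most $n-k$
  variables. The memory needed at depth $k$ thus decreases geometrically with
  $k$, and we obtain a DPA whose size is polynomial in the number $D(n)$ of
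  monotone Boolean functions of $n$ variables.
\end{enumerate}
Several ingredients come from earlier work. Guessing the limit behavior is
central to~\cite{KE12,BBKS13,EKS20}. Our clearing rule rests on an insight
of~\cite{EKS20}: a least fixpoint can be tested using advice on greatest
fixpoints only, and conversely. We use the backward determinism of
LTL~\cite{CM03,PW17}, which Morgenstern and Schneider~\cite{MS10} also employed
for determinization, and we derive priorities from ranks as Piterman
does~\cite{Pit07}.

Table~\ref{tab:results} lists our contributions. First, the bound
$2^{\mO(2^n/\sqrt n)}$ holds for the whole of LTL and is lower than the bound
of~\cite{BBKS13} for a fragment. The acceptance condition has size
$\mO(2^{n/2})$. Both bounds are tight already for LTL($\F,\G$). Second, for
MMAA we get the exact constant in the exponent, and we show that the same
constant is impossible for general VWAA. Third, we settle the order of the
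exponent for formulae that are not in positive normal form and may use past
operators.

\begin{table}[t]
\centering
\setlength{\tabcolsep}{4pt}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l||c|c|c|}
\hline
Input & States (upper) & States (lower) & Priorities\\
\hline
MMAA & $D(n)^{1+o(1)}$ & $D(n)-1$ & $\Theta(2^{n/2})$\\
VWAA & $D(n)^{\mO(1)}$ & $D(n)^{5/4-o(1)}$ & $\Theta(2^{n/2})$\\
LTL in positive normal form & $2^{\mO(2^n/\sqrt n)}$ &
  $2^{\Omega(2^n/\sqrt n)}$ & $\Theta(2^{n/2})$\\
LTL with negation and past & $2^{6\cdot2^n}$ & $2^{2^{n-1}}$ & $\Theta(2^n)$\\
\hline
\end{tabular}
\smallskip
\caption{Worst-case size of an equivalent DPA. Here $n$ is the number of states
  or of temporal subformulae, and $\log_2 D(n)=\Theta(2^n/\sqrt n)$.}
\label{tab:results}
\end{table}

\section{Preliminaries}

We fix the notation for the logic and the automata, and we state the two results
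on monotone functions that we need.

\subsubsection{Linear Temporal Logic (LTL)}

Formulae are built from $\true$ and atomic propositions using
$\neg,\vee,\wedge$ and the temporal operators $\X$ and $\U$. They are
interpreted at positions $p\ge0$ of infinite words $w=w_0w_1\ldots$ whose
letters are sets of propositions. The formula $\X\varphi$ holds at $p$ if
$\varphi$ holds at $p+1$. The formula $\varphi\U\psi$ holds at $p$ if $\psi$
holds at some $q\ge p$ and $\varphi$ holds throughout $[p,q)$. A word satisfies
a formula if the formula holds at position $0$. We put $\false=\neg\true$,
$\varphi\R\psi=\neg(\neg\varphi\U\neg\psi)$, $\F\varphi=\true\U\varphi$,
$\G\varphi=\false\R\varphi$, $\Fs=\X\F$, and $\Gs=\X\G$. The fragment
LTL($\F,\G$) uses only the temporal operators $\F,\G$, and LTL($\Fs,\Gs$) also
allows $\Fs,\Gs$.

A formula is in \emph{positive normal form} if it is built from $\true$,
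$\false$, and literals by $\vee,\wedge,\X,\U,\R$. A subformula is
\emph{temporal} if its top operator is temporal; unlike in~\cite{BBKS13},
literals do not count. Identical subformulae are counted once. Pushing negations
to the atoms preserves the number of occurrences of temporal operators, so our
upper bounds remain valid when $n$ is the length of an arbitrary formula.

\subsubsection{Deterministic Automata}

All deterministic automata are complete. A DPA assigns a natural number, called
a \emph{priority}, to each transition. It accepts if the least priority seen
infinitely often is even. A \emph{generalized Rabin pair} $(K,\{L_j\}_j)$
consists of sets of transitions. A run satisfies it if it visits $K$ finitely
often and each $L_j$ infinitely often. A \emph{transition-based generalized DRA
(TGDRA)} has a set of such pairs and accepts if one of them is satisfied. A DRA
is defined in the same way with pairs $(K,L)$ of sets of states.

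A DPA with $N$ states and priorities in $\{0,\ldots,P-1\}$ yields a DRA with
$NP$ states and $\lceil P/2\rceil$ pairs: store the last priority in the state
and use one pair for each even priority. We therefore prove upper bounds for DPA
only. In lower bounds on states, a \emph{deterministic automaton} may have any
acceptance condition that depends only on the set of transitions taken
infinitely often.

\subsubsection{Very Weak Alternating Automata and Their Subclass}

A VWAA is a tuple $\mA=(S,\Sigma,\delta,I,F)$ with states $S=\{1,\ldots,n\}$,
a finite alphabet $\Sigma$, transitions
$\delta\subseteq S\times\Sigma\times2^S$, initial configurations
$I\subseteq2^S$, and a co-B\"uchi set $F\subseteq S$. Each transition $(k,a,c)$
must satisfy $c\subseteq\{1,\ldots,k\}$. A \emph{run from $k$} over $w$ is a
tree with the root labelled by $k$, in which a node of depth $p$ labelled by $s$
has one child for each element of some $c$ with $(s,w_p,c)\in\delta$. The run is
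\emph{accepting} if no branch contains infinitely many labels from $F$. The
language $L(\mA)$ contains $w$ if, for some $c\in I$, each state of $c$ has an
accepting run over $w$. This is the usual tree version of the semantics used
in~\cite{GO01,BBKS13}.

An MMAA~\cite{BBKS13} is a VWAA in which every state $k$ is of one of three
kinds. It is a \emph{may-state} if $(k,a,\{k\})\in\delta$ for all $a$, a
\emph{must-state} if $k\in c$ for all $(k,a,c)\in\delta$, and \emph{loopless} if
it occurs in the target of no transition. Each LTL($\Fs,\Gs$) formula of length
$n$ has an equivalent MMAA with at most $n$ states~\cite{BBKS13}.

\subsubsection{Monotone Functions}

We identify subsets of $\{1,\ldots,n\}$ with vectors in $\bits^n$. For a vector
$x$, we write $x[k]$ for its $k$-th bit and $x|_k$ for its prefix of length $k$.
The order $\le$ on vectors is componentwise. In the lexicographic order, the
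first bit is the most significant one. Let
$W_n=\binom{n}{\lfloor n/2\rfloor}=\Theta(2^n/\sqrt{n+1})$. The \emph{Dedekind
number} $D(n)$ counts the monotone functions $\bits^n\to\bits$.
Hansel~\cite{Han66} proved that $D(n)\le3^{W_n}$, and Kleitman~\cite{Kle69}
proved that $\log_2D(n)=(1+o(1))W_n$.

\section{Translation of LTL to VWAA}\label{sec:ltl}

We recall the standard translation~\cite{Var96,GO01} in a form that needs no
states for literals. Let $\varphi$ be in positive normal form. The states are
$\varphi$, its $\U$- and $\R$-subformulae, and all $\psi$ such that $\X\psi$ is
a subformula. For a subformula $\psi$ and a letter $a$, we define a positive
Boolean combination $\theta(\psi,a)$ of states. On constants and literals,
$\theta$ is the truth value under $a$. It commutes with $\vee$ and $\wedge$, and
\begin{align*}
\theta(\X\psi,a)&=\psi,\\
\theta(\psi_1\U\psi_2,a)&=\theta(\psi_2,a)\vee
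  \bigl(\theta(\psi_1,a)\wedge(\psi_1\U\psi_2)\bigr),\\
\theta(\psi_1\R\psi_2,a)&=\theta(\psi_2,a)\wedge
  \bigl(\theta(\psi_1,a)\vee(\psi_1\R\psi_2)\bigr).
\end{align*}
The $a$-transitions of $\psi$ lead to the terms of the disjunctive normal form
of $\theta(\psi,a)$. The only initial configuration is $\{\varphi\}$, and $F$
consists of the $\U$-subformulae. If we number the states so that subformulae
come first, we get a VWAA equivalent to $\varphi$. A formula with $n$ temporal
subformulae gives at most $n+1$ states. Note that the states $\F\psi$ are
may-states and the states $\G\psi$ are must-states.

\section{Translation of VWAA to DPA}\label{sec:main}

We fix a VWAA $\mA=(S,\Sigma,\delta,I,F)$ with $n\ge1$ states and an input word
$w$. We first describe the DPA as a procedure that may store arbitrary pieces of
$w$, and we prove the procedure correct. Then we show that finite memory is
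enough to carry it out.

\subsection{Truth Vectors and Blocks}

For $a\in\Sigma$ and $t\in\bits^k$, let $f^k_a(t)=1$ iff there is a transition
$(k,a,c)$ with $c\subseteq t$. These functions are monotone. Together they form
the map $f_a:\bits^n\to\bits^n$ with $f_a(t)[k]=f_a^k(t|_k)$. Let $g_0(t)=1$ iff
$c\subseteq t$ for some $c\in I$, and let $g_{p+1}=g_p\circ f_{w_p}$. The
monotone function $g_p$ corresponds to a macrostate of~\cite{BBKS13}.

The \emph{truth vector} $\tau_p\in\bits^n$ is the set of states that have an
accepting run over $w_pw_{p+1}\ldots$. The \emph{default value} of a state $k$
is $d_k=0$ if $k\in F$, and $d_k=1$ otherwise. For $x\in\bits^{k-1}$, we say
that $(a,x)$ \emph{triggers} $k$ if $f_a^k(x,d_k)\ne d_k$. In that case,
monotonicity gives $f_a^k(x,0)=f_a^k(x,1)=1-d_k$.

\begin{lemma}\label{lem:truth}
For all positions $p$ and states $k$, the following holds.
\begin{enumerate}
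\item[(a)] $\tau_p=f_{w_p}(\tau_{p+1})$, and $w\in L(\mA)$ iff $g_p(\tau_p)=1$.
\item[(b)] If $(w_p,\tau_{p+1}|_{k-1})$ triggers $k$, then $\tau_p[k]\ne d_k$.
\item[(c)] If $\tau_p[k]\ne d_k$, then $(w_q,\tau_{q+1}|_{k-1})$ triggers $k$
  for some $q\ge p$.
\end{enumerate}
\end{lemma}
\begin{proof}
Splitting runs at their roots gives $\tau_p=f_{w_p}(\tau_{p+1})$. Hence
$g_p(\tau_p)=g_0(\tau_0)$, and (a) and (b) follow.

For (c), let first $d_k=0$ and take an accepting run from $k$ over
$w_pw_{p+1}\ldots$. Its nodes labelled by $k$ form a path, which is finite as
$k\in F$. The last node of the path uses a transition $(k,w_q,c)$ with
$k\notin c$ and $c\subseteq\tau_{q+1}$. This is the required trigger. Now let
$d_k=1$ and assume that there is no trigger. Then each $q\ge p$ has a transition
$(k,w_q,c_q)$ with $c_q\smallsetminus\{k\}\subseteq\tau_{q+1}$. We use these
transitions at the nodes labelled by $k$ and attach accepting runs to all other
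children. As $k\notin F$, the resulting run is accepting, so $\tau_p[k]=d_k$.\qed
\end{proof}

The \emph{limit vector} $\lambda\in\bits^n$ of $w$ is given by $\lambda[k]=1$
iff $\tau_p[k]\ne d_k$ for infinitely many $p$. By the lemma, $\lambda[k]=1$ iff
$(w_p,\tau_{p+1}|_{k-1})$ triggers $k$ for infinitely many $p$.

A \emph{$k$-block} $B$ consists of a finite non-empty interval $[i,j)$ of
positions and \emph{guesses} $x_{i+1},\ldots,x_j\in\bits^k$. The vector $x_p$ is
meant to approximate $\tau_p|_k$. If $B'$ ends where $B$ begins, then $B'B$
denotes their concatenation.

Let $k<n$. The block $B$ is \emph{triggering} if $(w_p,x_{p+1})$ triggers $k+1$
for some $p\in[i,j)$. Given a bit $b$, we evaluate the state $k+1$ backwards
along $B$:
\[
y_j=b,\qquad y_p=f^{k+1}_{w_p}(x_{p+1},y_{p+1})\quad\text{for }i\le p<j.
\]
We write $B[b]$ for the $(k+1)$-block on $[i,j)$ with guesses $(x_p,y_p)$, and
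$\inn(B,b)$ for the bit $y_i$. The definitions immediately give three
properties.
\begin{enumerate}
\item[(B1)] $(B'B)[b]=B'[\inn(B,b)]\;B[b]$.
\item[(B2)] If $B$ is triggering, then $\inn(B,0)=\inn(B,1)$. We denote this bit
  by $\inn(B)$.
\item[(B3)] If $B$ is not triggering, then all bits appended in $B[d_{k+1}]$
  equal $d_{k+1}$.
\end{enumerate}

\subsection{Tree of Buffers}\label{sec:tree}

The \emph{nodes} of the tree are the vectors $v\in\bits^k$ with $0\le k\le n$.
The number $k$ is the \emph{depth} of $v$, and nodes of depth $n$ are
\emph{leaves}. The node $v$ works under the hypothesis $\lambda|_k=v$. If $k<n$,
the \emph{signature} of $v$ is the sequence of those bits $v[j]$, $j\le k$, for
which $d_j\ne d_{k+1}$.

Each node is either \emph{idle} or \emph{live}, and initially all are idle. A
live node of depth $k<n$ holds a $k$-block called its \emph{buffer}. When a node
is \emph{cleared}, it becomes idle, loses its buffer, and its children are
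cleared as well.

In step $p$, the procedure reads $w_p$ and calls $\Send$ with the root and the
$0$-block on $[p,p+1)$. For a node $v$ of depth $k$ and a $k$-block $B$, the
call $\Send(v,B)$ makes $v$ live and continues according to one of three rules.
\begin{enumerate}
\item If $k<n$ and $B$ is not triggering, append $B$ to the buffer of $v$ (or
  let $B$ be the buffer if $v$ was idle). Then call $\Send(v0,B[d_{k+1}])$.
\item If $k<n$ and $B$ is triggering, clear $u0$ for every node $u$ with the
  same depth and signature as $v$, including $u=v$. Let $B$ be the new buffer of
  $v$. If $v$ was live before the call and had the buffer $B'$, call
  $\Send(v1,B'[\inn(B)])$.
\item If $k=n$, let $[i,j)$ be the interval of $B$ and $x_j$ its last guess. Let
  $r$ be the number of live leaves that are lexicographically greater than $v$.
  Output the priority $2r+1-g_j(x_j)$.
\end{enumerate}
If no leaf is reached in the step, the priority is $2M$, where $M$ is an upper
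bound on the number of live leaves. We will see that
$M=\lfloor29\cdot2^{n/2}\rfloor$ is such a bound. Observe that the calls of one
step follow a single path of the tree, and that the parent of a live node is
live. The next lemma shows that the concatenation in Rule~1 is well defined.

\begin{lemma}\label{lem:adjacent}
The blocks sent to a node have disjoint and increasing intervals. A block sent
to a live node begins where the previous block sent to this node ended.
\end{lemma}
\begin{proof}
We use induction on the depth. The claim is obvious for the root. Assume it for
$v$. The child $v0$ receives the intervals of the non-triggering blocks of $v$.
It is cleared whenever $v$ is cleared or receives a triggering block, so the
claim holds for $v0$. The child $v1$ receives the intervals of the buffers that
$v$ replaces. As long as $v$ stays live, each new buffer begins where the
replaced one ended. Since $v1$ is cleared together with $v$, the claim holds for
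$v1$.\qed
\end{proof}

\subsection{Correctness of the Acceptance Condition}

Rule~2 allows one node to destroy the data of another. This is harmless because
a node whose hypothesis is right on the states with one default value errs in
one direction only.

\begin{lemma}\label{lem:compare}
Let $u$ be a node of depth $k$.
\begin{enumerate}
\item[(a)] If $u[j]=\lambda[j]$ for all $j\le k$ with $d_j=1$, then there is
  $p_0$ such that each guess $x_p$ with $p\ge p_0$ in a block sent to $u$
  satisfies $x_p\le\tau_p|_k$.
\item[(b)] If $u[j]=\lambda[j]$ for all $j\le k$ with $d_j=0$, then the same
  holds with $x_p\ge\tau_p|_k$.
\end{enumerate}
\end{lemma}
\begin{proof}
We prove (a) by induction on $k$. There is nothing to prove for $k=0$. Let $z$
be the parent of $u$. It satisfies the assumption of (a), so we only need to
consider the last bit of each guess.

If $u=z0$, this bit is $d_k$ by (B3). For $d_k=0$ we are done. For $d_k=1$, the
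assumption gives $\lambda[k]=0$, so $\tau_p[k]=1$ for all large $p$.

If $u=z1$, a block sent to $u$ has the form $B'[\inn(B)]$ with $B$ triggering.
By (B1) and (B2), it is an initial part of $(B'B)[0]$. The bits $y_p$ appended
in $(B'B)[0]$ end with $0$. Let $x_p$ be the guesses of $B'B$, and let $p_0$ be
the threshold for $z$. Backward induction on $p\ge p_0$ gives
\[
y_p=f^k_{w_p}(x_{p+1},y_{p+1})\le f^k_{w_p}(\tau_{p+1}|_k)=\tau_p[k].
\]
The proof of (b) is dual and uses $(B'B)[1]$.\qed
\end{proof}

Both parts apply to the prefixes of $\lambda$. These nodes thus receive correct
guesses at all large positions.

\begin{lemma}\label{lem:path}
Each prefix $z$ of $\lambda$ is cleared finitely often and receives infinitely
many blocks. Moreover, if $z0$ is a prefix of $\lambda$, then $z1$ receives
finitely many blocks.
\end{lemma}
\begin{proof}
The root is never cleared and receives a block in each step. Assume that
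$z=\lambda|_k$ with $k<n$ satisfies the first claim. By
Lemma~\ref{lem:adjacent}, the blocks sent to $z$ cover all large positions. By
Lemma~\ref{lem:compare}, their guesses at large positions are correct.

Let $\lambda[k+1]=1$. By Lemma~\ref{lem:truth}, $z$ receives infinitely many
triggering blocks. All but finitely many of them find $z$ live, so $z1$ receives
infinitely many blocks. As $z1$ ends with $1$, it is cleared only when $z$ is.

Let $\lambda[k+1]=0$, and let $u$ be a node with the same depth and signature as
$z$. Suppose that $d_{k+1}=0$; the other case is dual. Then
Lemma~\ref{lem:compare}(a) applies to $u$. If $p$ is large and $(w_p,x_{p+1})$
triggers $k+1$ in a block sent to $u$, we get
\[
\tau_p[k+1]=f^{k+1}_{w_p}(\tau_{p+1}|_{k+1})\ge f^{k+1}_{w_p}(x_{p+1},0)=1.
\]
As $\lambda[k+1]=0$, this can happen for finitely many $p$ only. Each position
is sent to $u$ at most once, so $u$ receives finitely many triggering blocks.
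This holds for all such $u$, including $z$ itself. Therefore $z0$ is cleared
finitely often, $z0$ receives infinitely many blocks, and $z1$ receives finitely
many.\qed
\end{proof}

\begin{lemma}\label{lem:accept}
The least priority output infinitely often is even iff $w\in L(\mA)$.
\end{lemma}
\begin{proof}
A leaf greater than $\lambda$ extends some $z1$ such that $z0$ is a prefix of
$\lambda$. By Lemma~\ref{lem:path}, it receives finitely many blocks. Hence the
set of live leaves greater than $\lambda$ can only shrink from some step on, and
eventually it has a constant size $r<M$. Also, the leaf $\lambda$ is eventually
live forever.

From then on, each step that does not reach $\lambda$ outputs a priority of at
least $2r+2$. Infinitely many steps reach $\lambda$, and by
Lemma~\ref{lem:compare} all but finitely many of them output
$2r+1-g_j(\tau_j)$ for some $j$. By Lemma~\ref{lem:truth}(a), this number is
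$2r$ if $w\in L(\mA)$, and $2r+1$ otherwise.\qed
\end{proof}

\subsection{Finite Representation}\label{sec:summary}

Let $B$ be a $k$-block on $[i,j)$ with the last guess $x_j$. Its \emph{summary}
consists of the following Boolean functions of $y=(y_{k+1},\ldots,y_n)$, where
$k<\ell\le n$:
\begin{align*}
h^B_\ell(y)&=\inn\bigl(B[y_{k+1}]\cdots[y_{\ell-1}],\,y_\ell\bigr),\\
m^B_\ell(y)&=1\quad\text{iff}\quad B[y_{k+1}]\cdots[y_{\ell-1}]
  \text{ is triggering},\\
e^B(y)&=g_j(x_j,y).
\end{align*}
Here $h^B_\ell$ depends only on $y_{k+1},\ldots,y_\ell$, and $m^B_\ell$ only on
$y_{k+1},\ldots,y_{\ell-1}$. The guesses of $B[y_{k+1}]\cdots[y_{\ell-1}]$ are
monotone in $y$. Consequently, $h_\ell^B$ and $e^B$ are monotone, while
$m_\ell^B$ is monotone if $d_\ell=0$ and antitone if $d_\ell=1$.

The procedure can work with summaries in place of blocks.
\begin{itemize}
\item The summary of the $0$-block on $[p,p+1)$ is determined by $w_p$ and
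  $g_{p+1}$.
\item The constant $m^B_{k+1}$ tells whether $B$ is triggering, and $h^B_{k+1}$
  gives $\inn(B)$.
\item The summary of $B[b]$ arises by setting $y_{k+1}=b$ and dropping
  $h^B_{k+1}$, $m^B_{k+1}$.
\item Put $h^B=(h^B_{k+1},\ldots,h^B_n)$. Repeated use of (B1) gives
  \[
  h^{B'B}=h^{B'}\circ h^B,\qquad
  m_\ell^{B'B}=(m_\ell^{B'}\circ h^B)\vee m_\ell^B,\qquad e^{B'B}=e^B.
  \]
\item For $k=n$, the summary is the bit $g_j(x_j)$ needed in Rule~3.
\end{itemize}

We can now define the DPA $\mD$. Its state before step $p$ consists of $g_p$,
the set of live nodes, and the summaries of their buffers. A transition performs
one step of the procedure and carries the priority output in this step. We keep
only the reachable states. From Lemma~\ref{lem:accept} we obtain the following
theorem.

\begin{theorem}\label{thm:correct}
The DPA $\mD$ accepts the language $L(\mA)$.
\end{theorem}

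\section{Complexity}\label{sec:complexity}

To bound the size of $\mD$, we count the live nodes. Let $T$ be a prefix-closed
set of nodes. A node \emph{branches} in $T$ if both its children are in $T$. We
call $T$ \emph{thin} if no two distinct branching nodes have the same depth and
the same signature.

\begin{lemma}\label{lem:thin}
After each step, the set of live nodes is thin.
\end{lemma}
\begin{proof}
Assume that distinct nodes $u,v$ with the same depth and signature both branch.
Let $z$ be their longest common prefix, and let $u$ extend $z0$ and $v$ extend
$z1$. Consider the last step $s$ in which the live node $u1$ received a block.
In this step Rule~2 was applied to $u$, so $v0$ was cleared and received
nothing. As $v0$ is live now, it received a block in a step $s'>s$. In step
$s'$, the node $z$ sent a block to $z1$ and thus cleared $z0$ with all its
descendants, including $u1$. By the choice of $s$, the node $u1$ is still idle,
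which is a contradiction.\qed
\end{proof}

For example, if all states are in $F$, then all signatures are empty and at most
$k+1$ nodes of depth $k$ are live. The general case is covered by the next
lemma, which is proved in Appendix~\ref{app:count}.

\begin{lemma}\label{lem:count}
A thin set contains at most $29\cdot2^{k/2}$ nodes of depth $k$.
\end{lemma}

\begin{theorem}\label{thm:main}
Every VWAA with $n$ states has an equivalent DPA with
\[
2^{\mO(2^n/\sqrt n)}=D(n)^{\mO(1)}
\]
states and at most $58\cdot2^{n/2}+1$ priorities. Every LTL formula in positive
normal form with $n$ temporal subformulae has an equivalent DPA with
$2^{\mO(2^n/\sqrt n)}$ states and $\mO(2^{n/2})$ priorities.
\end{theorem}
\begin{proof}
By Lemmata~\ref{lem:thin} and~\ref{lem:count}, we can take
$M=\lfloor29\cdot2^{n/2}\rfloor$. All priorities of $\mD$ lie in
$\{0,\ldots,2M\}$.

Let $N=n-k$. By Hansel's bound, the summary of a $k$-block can be encoded in
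\[
\log_2D(N)+\sum_{i=1}^N\bigl(\log_2D(i)+\log_2D(i-1)\bigr)+1
=\mO\Bigl(\frac{2^N}{\sqrt{N+1}}\Bigr)
\]
bits. The set of live nodes is described by one bit for the root and two bits
for each live node, which say whether its children are live. Together with
$g_p$, a state of $\mD$ needs at most
\[
\mO(W_n)+\sum_{k=0}^n29\cdot2^{k/2}\cdot
\mO\Bigl(\frac{2^{n-k}}{\sqrt{n-k+1}}\Bigr)
=\mO\Bigl(2^n\sum_{k=0}^n\frac{2^{-k/2}}{\sqrt{n-k+1}}\Bigr)
\]
bits. In the last sum, the terms with $k\le n/2$ contribute $\mO(1/\sqrt n)$ and
the others contribute $\mO(2^{-n/4})$. Together with Theorem~\ref{thm:correct},
this proves the first claim. The second one follows by
Section~\ref{sec:ltl}.\qed
\end{proof}

\section{Improved Translation of MMAA}\label{sec:mmaa}

For an MMAA, the limit vector depends only on the set of letters that occur
infinitely often. We can then replace the buffers by a branch of a Zielonka-style
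tree~\cite{Zie98,CCFL24}, and $g_p$ remains the only large component of a state.

Let $\mA$ be an MMAA with $n$ states. We may assume that $1,\ldots,m$ are may-
or must-states and that the remaining states are loopless. For $p\ge1$, the
function $g_p$ does not depend on the loopless states, and we regard it as a
function on $\bits^m$.

For $\Gamma\subseteq\Sigma$, we define $x(\Gamma),v(\Gamma)\in\bits^m$ by
induction on $k$. If $(a,x(\Gamma)|_{k-1})$ triggers $k$ for some $a\in\Gamma$,
we put $v(\Gamma)[k]=1$ and $x(\Gamma)[k]=1-d_k$. Otherwise, we put
$v(\Gamma)[k]=0$ and $x(\Gamma)[k]=d_k$.

Let $\Gamma_w$ be the set of letters occurring infinitely often in $w$. A
may-state $k$ satisfies $\tau_p[k]\ge\tau_{p+1}[k]$, and a must-state satisfies
$\tau_p[k]\le\tau_{p+1}[k]$. Hence $\tau_p|_m$ is eventually constant.
Lemma~\ref{lem:truth} and induction on $k$ show that
\begin{equation}\label{eq:limit}
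\tau_p|_m=x(\Gamma_w)\quad\text{for all large }p.
\end{equation}

If $v(\Gamma)[k]=1$, let $\Gamma^k$ be the set of all $a\in\Gamma$ such that
$(a,x(\Gamma)|_{k-1})$ does not trigger $k$. The definitions have two direct
consequences.
\begin{enumerate}
\item[(Z1)] Let $\Gamma'\subseteq\Gamma$ and let $k$ be the first index where
  $v(\Gamma')$ and $v(\Gamma)$ differ. Then $v(\Gamma)[k]=1$ and
  $\Gamma'\subseteq\Gamma^k$.
\item[(Z2)] $v(\Gamma^k)\ne v(\Gamma)$, because agreement on the first $k-1$
  bits implies $v(\Gamma^k)[k]=0$.
\end{enumerate}
Let $\mZ$ be the ordered tree with the root labelled by $\Sigma$, in which a
vertex labelled by $\Gamma$ has a child labelled by $\Gamma^k$ for each $k$ with
$v(\Gamma)[k]=1$. By (Z1) and (Z2), the vectors $v(\Gamma)$ strictly decrease
along each branch in the lexicographic order.

\begin{lemma}\label{lem:branch}
Each branch of $\mZ$ has at most $29\cdot2^{m/2}$ vertices.
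\end{lemma}
\begin{proof}
By Lemma~\ref{lem:count}, it suffices to show that the prefixes of the vectors
$v(\Gamma)$ along a branch form a thin set. Assume that $u',u$ are branching
nodes of depth $k$ with the same signature, and that $u'$ is lexicographically
smaller than $u$. Take labels $\Gamma',\Gamma$ on the branch such that $u'1$ is
a prefix of $v(\Gamma')$ and $u0$ is a prefix of $v(\Gamma)$. Then $v(\Gamma')$
is smaller than $v(\Gamma)$, so $\Gamma'\subseteq\Gamma$.

Let $d_{k+1}=0$; the other case is dual. We show by induction that
$x(\Gamma')[j]\le x(\Gamma)[j]$ for $j\le k+1$. If $d_j=1$, the two bits are
equal since the signatures are. If $d_j=0$ and $(a,x(\Gamma')|_{j-1})$ triggers
$j$ for some $a\in\Gamma'$, then $(a,x(\Gamma)|_{j-1})$ triggers $j$ by
monotonicity. This completes the induction. However, $x(\Gamma')[k+1]=1$ and
$x(\Gamma)[k+1]=0$, which is a contradiction.\qed
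\end{proof}

\begin{theorem}\label{thm:mmaa}
Every MMAA with $n$ states has an equivalent DPA with at most
$D(n)\cdot n^{29\cdot2^{n/2}}=D(n)^{1+o(1)}$ states and at most
$58\cdot2^{n/2}$ priorities.
\end{theorem}
\begin{proof}
A state consists of $g_p$ and a branch of $\mZ$; the initial branch is
arbitrary. When reading $w_p$, the automaton \emph{selects} the deepest vertex
of the current branch whose label $\Gamma$ contains $w_p$. If the vertex has
depth $i$, the priority is $2i+1-g_{p+1}(x(\Gamma))$. If the vertex has
children, the current branch is replaced by the leftmost branch through its
cyclically next child. Each vertex has at most $n$ children, so the bounds
follow from Lemma~\ref{lem:branch} and Kleitman's theorem.

Let $i$ be the least depth selected infinitely often. Eventually the vertex of
depth $i$ on the current branch stays the same; let $\Gamma$ be its label.
Labels shrink along branches, so $\Gamma_w\subseteq\Gamma$. Each child
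$\Gamma^k$ is left infinitely often, each time on a letter outside $\Gamma^k$.
Thus $\Gamma_w$ is contained in no $\Gamma^k$, and (Z1) gives
$x(\Gamma_w)=x(\Gamma)$. By~\eqref{eq:limit} and Lemma~\ref{lem:truth}(a), the
least priority seen infinitely often is $2i$ if $w\in L(\mA)$, and $2i+1$
otherwise.\qed
\end{proof}

\section{Beyond Positive Normal Form: Negation and Past}\label{sec:past}

A subformula occurring with both polarities, for instance under
$\leftrightarrow$, has two counterparts in the positive normal form. The number
of temporal subformulae can thus double. We now give a translation that avoids
this loss. It also handles the past operators $\Y$ and $\Since$. The formula
$\Y\beta$ holds at $p$ if $p>0$ and $\beta$ holds at $p-1$. The formula
$\alpha\Since\beta$ holds at $p$ if $\beta$ holds at some $q\le p$ and $\alpha$
holds throughout $(q,p]$. We remove innermost temporal operators one at a time,
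as Courcoubetis and Yannakakis do for Markov chains~\cite{CY95}.

\begin{theorem}\label{thm:past}
Every formula of LTL with past that has $n$ temporal subformulae, and arbitrary
negations, has an equivalent DPA with at most $2^{6\cdot2^n}$ states and
$2^{n+1}$ priorities.
\end{theorem}
\begin{proof}
Put $P_n=2^{n+1}$, $N_0=3$, and $N_{n+1}=(N_nP_n)^2$. Then
\[
2^{-n}\log_2N_n\le\log_23+\sum_{i\ge0}(i+1)2^{-i}<6.
\]
We show by induction that $N_n$ states and priorities $0,\ldots,P_n-1$ suffice
for all formulae with at most $n$ temporal subformulae. For $n=0$, the automaton
only tests the first letter. In the inductive step, we choose a temporal
subformula $\psi$ with propositional arguments and a fresh proposition $e$.

If $\psi$ is $\Y\beta$ or $\alpha\Since\beta$, we replace it by $e$. Its value
can be computed from left to right with one bit of memory. Running the DPA for
the new formula on the computed values takes at most $2N_n$ states.

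Otherwise, $\psi$ is $\alpha\U\beta$ or $\X\beta$; in the latter case we put
$\alpha=\false$. Let $y_p$ be the truth value of $\alpha\U\beta$ at position
$p$. Then $y_p=\sigma_p(y_{p+1})$, where
$\sigma_p(b)=\beta(w_p)\vee(\alpha(w_p)\wedge b)$. We replace $\psi$ by
$\beta\vee(\alpha\wedge e)$ or by $e$, respectively. Let $\mP$ be the DPA for
the new formula, and let $\rho$ be its run over the letters $(w_p,y_{p+1})$,
whose second component is the value of $e$. Then $w$ satisfies the original
formula iff $\rho$ is accepting.

The new DPA has states $(q_0,q_1,m_0,m_1)$, where $q_0,q_1$ are states and
$m_0,m_1$ priorities of $\mP$. Initially $q_0=q_1$ is the initial state of $\mP$
and $m_0=m_1=0$. When reading $w_p$, for each bit $b$ it takes the transition of
$\mP$ from $q_{\sigma_p(b)}$ under $(w_p,b)$. The target becomes the new $q_b$;
let $\pi_b$ be the priority of this transition.
\begin{itemize}
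\item If $\beta$ holds at $p$, the output priority is the old $m_1$, and the new
  $m_b$ is $\pi_b$.
\item Otherwise, the output priority is $P_n+\pi_0$, and the new $m_b$ is
  $\min(m_{\sigma_p(b)},\pi_b)$.
\end{itemize}
By induction on $p$, before reading $w_p$ the component $q_{y_p}$ is the current
state of $\rho$. If $\beta$ held at some earlier position, then $m_{y_p}$ is the
least priority of $\rho$ from the last such position up to $p-1$.

If $\beta$ holds infinitely often, then $y_p=1$ at all these positions. Except
for the first one, the outputs below $P_n$ are then the minima of the priorities
of $\rho$ over consecutive intervals. If $\beta$ holds finitely often, then
$y_p=0$ for all large $p$, and the outputs are eventually the priorities of
$\rho$ increased by the even number $P_n$. In both cases the new DPA accepts iff
$\rho$ is accepting.\qed
\end{proof}

\section{Lower Bounds}\label{sec:lower}

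This section proves the lower bounds of Table~\ref{tab:results}. The alphabets
grow with $n$.

\subsection{Number of States}

We start by counting residual languages. The formulae below are variants of the
classical examples from~\cite{CKS81,AT04}.

\begin{theorem}\label{thm:lower}
For each $n\ge1$, there is
\begin{enumerate}
\item[(a)] an MMAA with $n$ states,
\item[(b)] an LTL($\F,\G$) formula in positive normal form with $n$ temporal
  subformulae,
\item[(c)] an LTL($\F,\G$) formula with $n$ temporal subformulae
\end{enumerate}
such that every equivalent deterministic automaton has at least $D(n)-1$,
$2^{W_{n-1}}$, and $2^{2^{n-1}}$ states, respectively.
\end{theorem}
\begin{proof}
(a) The letters are $\#$ and all pairs $(k,c)$ with $1\le k\le n$ and
$c\subseteq\{1,\ldots,k-1\}$. Every state is a may-state in $F$. Apart from the
selfloops, the state $k$ has a transition to $c$ under each letter $(k,c)$. The
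only initial configuration is $\{1,\ldots,n\}$. Every vector $t$ is the truth
vector $\tau_0$ of some word: list the letters $(k,\emptyset)$ with $k\in t$ and
append $\#^\omega$. By Lemma~\ref{lem:truth}(a), prefixes with different
functions $g_p$ must therefore lead to different states.

Let $\gamma$ be a monotone function with $\gamma(1,\ldots,1)=1$. There are
$D(n)-1$ such functions. Let $u_k$ list all letters $(k,c)$ with
$\gamma(c\cup\{k+1,\ldots,n\})=1$. The composition of the maps $f_a$ along $u_k$
changes only the bit $t[k]$, namely to
$t[k]\vee\gamma(t|_{k-1},0,1,\ldots,1)$. For the prefix $u_1\ldots u_n$, the
map of $u_n$ is applied first and the map of $u_1$ last. After this prefix we
thus get
\[
g_p(t)=\bigwedge_{k\,:\,t[k]=0}\gamma(t|_{k-1},0,1,\ldots,1)=\gamma(t).
\]
Indeed, all arguments of $\gamma$ in the conjunction are at least $t$, and the
one with the greatest $k$ equals $t$. For $t=(1,\ldots,1)$, both sides are $1$.

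(b,\,c) Take the formulae
\[
\F\Bigl(c\wedge\bigwedge_{i<n}(\neg a_i\vee\F b_i)\Bigr)
\qquad\text{and}\qquad
\F\Bigl(c\wedge\bigwedge_{i<n}(a_i\leftrightarrow\F b_i)\Bigr).
\]
For a family $\mathcal{F}$ of subsets of $\{1,\ldots,n-1\}$, consider a prefix
listing the letters $\{c\}\cup\{a_i\mid i\in A\}$ for $A\in\mathcal{F}$. Extend
it by $\{b_i\mid i\in A'\}\emptyset^\omega$. The second formula holds iff
$A'\in\mathcal{F}$. The same is true for the first formula if we use only sets
of size $\lfloor(n-1)/2\rfloor$. Distinct families thus lead to distinct
states.\qed
\end{proof}

As $g_p$ has at most $D(n)$ values, one may ask whether the bound
$D(n)^{1+o(1)}$ of Theorem~\ref{thm:mmaa} extends to all VWAA. It does not.

\begin{theorem}\label{thm:54}
There are VWAA with $n$ states such that every equivalent deterministic
automaton has at least $D(n)^{5/4-o(1)}$ states.
\end{theorem}
\begin{proof}
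Let $m=n-2\ge4$ and $F=\{m+1\}$. We write vectors as $(t,\xi,\eta)$ with
$t\in\bits^m$. Any monotone functions $f_a^k$ and $g_0$ come from a VWAA, so we
specify these functions directly. We put $g_0=\xi\wedge\eta$. For $0\le i\le4$,
let $L_i$ be the set of all $t$ with exactly $\lfloor m/2\rfloor-2+i$ ones.

A function $\gamma(t,\xi,\eta)$ is \emph{admissible} if $\gamma(t,\cdot,\cdot)$
is $0$ for $t$ in the layers below $L_0$, is $1$ for $t$ in the layers above
$L_4$, and otherwise is chosen for each $t$ from the following table.
\[
\begin{array}{c|c|c|c|c}
L_0&L_1&L_2&L_3&L_4\\\hline
~0\text{ or }\xi\wedge\eta~&~\xi\wedge\eta~&~\xi\wedge\eta\text{ or }\eta~&
~\eta\text{ or }\xi\vee\eta~&~\xi\vee\eta\text{ or }1~
\end{array}
\]
Admissible functions are monotone. For $U\subsetneq L_1$, let $\hat U(t)=1$ iff
$t\in U$ or $t$ lies in a layer above $L_1$. There are three kinds of letters:
\begin{itemize}
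\item $[\gamma,U]$ for admissible $\gamma$ and $U\subsetneq L_1$, with the map
  $(t,\xi,\eta)\mapsto(t,\,\xi\vee\hat U(t),\,\gamma(t,\xi,\eta))$,
\item $\langle s\rangle$ for $s\in L_1$, with the map
  $(t,\xi,\eta)\mapsto(s,\xi,\eta)$,
\item one letter for each constant map. These make every vector a truth vector.
\end{itemize}
Since $\gamma\le\xi$ on $L_1$ and below it, we have
$g_0\circ f_{[\gamma,U]}=\gamma$. Further, $\gamma\circ f_{\langle s\rangle}=g_0$.

A word $[\gamma,U]\langle s\rangle$ is a \emph{round}. It is \emph{good} if
$s\in U$, and \emph{bad} otherwise. We claim that an infinite sequence of rounds
is accepted iff it has infinitely many good rounds. The state $m+1$ is a
may-state, and along the truth vectors it is triggered exactly at the first
letters of good rounds. If there are infinitely many of them, $\xi=1$ holds in
all truth vectors. Then $m+2$ is never triggered, so $\eta=1$ holds as well, and
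the word is accepted. Otherwise $\xi=0$ in all late truth vectors. As $g_p=g_0$
between rounds, the word is rejected.

Now fix an equivalent deterministic automaton and an admissible $\gamma$.
Consider the graph on its states whose edges correspond to bad rounds with this
$\gamma$. Let $z_0$ be a sequence of such rounds leading from the initial state
to a state $q$ in a bottom strongly connected component of the graph. Let $q_U$
be the successor of $q$ under $[\gamma,U]$.

We show that the states $q_U$ are pairwise distinct. Assume that $q_U=q_{U'}$
and $s\in U\smallsetminus U'$, and pick $s'\in L_1\smallsetminus U$. There are
sequences $z_1,z_2$ of bad rounds such that
\[
\ell_1=[\gamma,U]\langle s'\rangle z_1\qquad\text{and}\qquad
\ell_2=[\gamma,U']\langle s\rangle z_2
\]
are loops at $q$. Then $\ell_3=[\gamma,U]\langle s\rangle z_2$ is also a loop at
$q$, and it uses only transitions of the loops $\ell_1$ and $\ell_2$. The runs
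over $z_0(\ell_1\ell_2)^\omega$ and $z_0(\ell_1\ell_2\ell_3)^\omega$ take the
same transitions infinitely often. However, only the second word belongs to the
language, which is a contradiction.

From $q_U$, the automaton accepts exactly the words with $\gamma(\tau_0)=1$.
Different functions $\gamma$ thus give different states. The number of states is
therefore at least
\[
2^{|L_0|+|L_2|+|L_3|+|L_4|}\bigl(2^{|L_1|}-1\bigr)=2^{(5-o(1))W_{n-2}}
=2^{(5/4-o(1))W_n},
\]
and Kleitman's theorem completes the proof.\qed
\end{proof}

\subsection{Size of the Acceptance Condition}

We encode a parity condition with $2^m$ priorities and apply Wagner's argument
on chains of loops~\cite{Wag79}.

\begin{theorem}\label{thm:index}
For each $m\ge1$, there is a language for which every DPA has at least $2^m$
priorities and every DRA or TGDRA has at least $2^{m-1}$ pairs. It is defined by
an MMAA with at most $2m$ states, by an LTL($\F,\G$) formula in positive normal
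form with at most $2m$ temporal subformulae, and by an LTL($\F,\G$) formula with
at most $m+1$ temporal subformulae.
\end{theorem}
\begin{proof}
We read a letter over $a_1,\ldots,a_m$ as a binary number with $a_1$ as the most
significant bit. Define
\[
\varphi_i=\F\Bigl(a_i\wedge\bigwedge_{j<i}(a_j\vee\neg\varphi_j)\Bigr).
\]
The formula $\G\varphi_m$ has at most $m+1$ temporal subformulae, and its
positive normal form has at most $2m$. Section~\ref{sec:ltl} turns the latter
into an MMAA with at most $2m$ states.

Let $Z$ be the greatest letter occurring infinitely often in $w$. We show by
induction on $i$ that $\varphi_i$ holds everywhere if $a_i\in Z$, and fails at
all large positions otherwise. By the induction hypothesis, the argument of $\F$
holds at a large position iff the letter there contains $a_i$ and all
$a_j\in Z$ with $j<i$. If $a_i\in Z$, then $Z$ is such a letter. If
$a_i\notin Z$, each such letter is greater than $Z$ and occurs finitely often.
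Hence $w$ satisfies $\G\varphi_m$ iff $Z$ is odd.

Consider a deterministic automaton for this language, and let $Q_{2^m}$ be its
set of reachable states. For $z=2^m-1,\ldots,0$, let $Q_z\subseteq Q_{z+1}$ be a
bottom strongly connected component of the graph of transitions with labels at
most $z$. Let $T_z$ be the set of these transitions leading from $Q_z$. Then
$T_0\subset T_1\subset\cdots\subset T_{2^m-1}$. Each $T_z$ is the set of
transitions taken infinitely often on some word with $Z=z$, so it is accepting
iff $z$ is odd.

In a DPA, the least priorities of the sets $T_z$ are non-increasing and
alternate in parity, so they are all distinct. A Rabin pair or a generalized
Rabin pair satisfied by two sets of the chain is satisfied by all sets between
them. The $2^{m-1}$ accepting sets thus need distinct pairs.\qed
\end{proof}

\section{Conclusion}

For LTL formulae in positive normal form with $n$ temporal subformulae, and for
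VWAA with $n$ states, deterministic Rabin and parity automata have
$2^{\Theta(2^n/\sqrt n)}$ states and acceptance conditions of size
$\Theta(2^{n/2})$ in the worst case. One automaton attains both upper bounds.
For MMAA, the worst-case number of states is $D(n)^{1+o(1)}$. We have not
determined the constant in the exponent for general VWAA; Theorems~\ref{thm:main}
and~\ref{thm:54} show that it is finite and at least $5/4$. Our lower bounds do
not settle the exact exponent over a fixed alphabet, or as a function of the
length of the formula. We have not implemented the translations.

\begin{thebibliography}{99}

\bibitem{AT04}
R.~Alur and S.~La~Torre.
\newblock Deterministic generators and games for {LTL} fragments.
\newblock {\em ACM Trans. Comput. Log.}, 5(1):1--25, 2004.

\bibitem{ALP24}
S.~Azzopardi, D.~Lidell, and N.~Piterman.
\newblock A direct translation from {LTL} with past to deterministic {R}abin
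  automata.
\newblock In {\em MFCS 2024}. arXiv:2405.01178.

\bibitem{BBKS13}
T.~Babiak, F.~Blahoudek, M.~K\v{r}et\'{\i}nsk\'{y}, and J.~Strej\v{c}ek.
\newblock Effective translation of {LTL} to deterministic {R}abin automata:
  Beyond the ({F},{G})-fragment.
\newblock In {\em ATVA 2013}. Full version: arXiv:1306.4636.

\bibitem{CM03}
O.~Carton and M.~Michel.
\newblock Unambiguous {B}\"uchi automata.
\newblock {\em Theor. Comput. Sci.}, 297:37--81, 2003.

\bibitem{CCFL24}
A.~Casares, T.~Colcombet, N.~Fijalkow, and K.~Lehtinen.
\newblock From {M}uller to parity and {R}abin automata: Optimal transformations
  preserving (history) determinism.
\newblock arXiv:2305.04323, 2023.

\bibitem{CKS81}
A.~K. Chandra, D.~C. Kozen, and L.~J. Stockmeyer.
\newblock Alternation.
\newblock {\em J. ACM}, 28(1):114--133, 1981.

\bibitem{CY95}
C.~Courcoubetis and M.~Yannakakis.
\newblock The complexity of probabilistic verification.
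\newblock {\em J. ACM}, 42(4):857--907, 1995.

\bibitem{EK26}
R.~Ehlers and A.~Khalimov.
\newblock A naturally-colored translation from {LTL} to parity and {COCOA}.
\newblock In {\em LICS 2026}. arXiv:2410.01021.

\bibitem{EKRS22}
J.~Esparza, J.~K\v{r}et\'{\i}nsk\'{y}, J.-F. Raskin, and S.~Sickert.
\newblock From linear temporal logic and limit-deterministic {B}\"uchi automata
  to deterministic parity automata.
\newblock {\em Int. J. Softw. Tools Technol. Transf.}, 24(4):635--659, 2022.

\bibitem{EKS20}
J.~Esparza, J.~K\v{r}et\'{\i}nsk\'{y}, and S.~Sickert.
\newblock A unified translation of linear temporal logic to $\omega$-automata.
\newblock {\em J. ACM}, 67(6):33:1--33:61, 2020.

\bibitem{GO01}
P.~Gastin and D.~Oddoux.
\newblock Fast {LTL} to {B}\"uchi automata translation.
\newblock In {\em CAV 2001}, volume 2102 of {\em LNCS}, pages 53--65. Springer,
  2001.

\bibitem{Han66}
G.~Hansel.
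\newblock Sur le nombre des fonctions bool\'eennes monotones de $n$ variables.
\newblock {\em C. R. Acad. Sci. Paris S\'er. A-B}, 262:A1088--A1090, 1966.

\bibitem{Kle69}
D.~Kleitman.
\newblock On {D}edekind's problem: The number of monotone {B}oolean functions.
\newblock {\em Proc. Amer. Math. Soc.}, 21:677--682, 1969.

\bibitem{KE12}
J.~K\v{r}et\'{\i}nsk\'{y} and J.~Esparza.
\newblock Deterministic automata for the ({F},{G})-fragment of {LTL}.
\newblock In {\em CAV 2012}, volume 7358 of {\em LNCS}, pages 7--22. Springer,
  2012.

\bibitem{KR10}
O.~Kupferman and A.~Rosenberg.
\newblock The blow-up in translating {LTL} to deterministic automata.
\newblock In {\em MoChArt 2010}, pages 85--94. Springer, 2011.

\bibitem{LP26}
D.~Lidell and N.~Piterman.
\newblock New translations from {LTL} with past to {LDBA} and {DPA}.
\newblock In {\em GandALF 2026}. arXiv:2610.15479.

\bibitem{MS10}
A.~Morgenstern and K.~Schneider.
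\newblock Exploiting the temporal logic hierarchy and the non-confluence
  property for efficient {LTL} synthesis.
\newblock arXiv:1006.1408, 2010.

\bibitem{Pit07}
N.~Piterman.
\newblock From nondeterministic {B}\"uchi and {S}treett automata to
  deterministic parity automata.
\newblock {\em Logical Methods in Computer Science}, 3(3), 2007.

\bibitem{PW17}
S.~Preugschat and T.~Wilke.
\newblock Backward deterministic and weak alternating $\omega$-automata.
\newblock arXiv:1701.01971, 2017.

\bibitem{Saf88}
S.~Safra.
\newblock On the complexity of $\omega$-automata.
\newblock In {\em FOCS 1988}, pages 319--327. IEEE, 1988.

\bibitem{SV12}
S.~Schewe and T.~Varghese.
\newblock Tight bounds for the determinisation and complementation of
  generalised {B}\"uchi automata.
\newblock In {\em ATVA 2012}, volume 7561 of {\em LNCS}. Springer, 2012.

\bibitem{SE20}
S.~Sickert and J.~Esparza.
\newblock An efficient normalisation procedure for linear temporal logic and
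  very weak alternating automata.
\newblock In {\em LICS 2020}. arXiv:2005.00472.

\bibitem{Var96}
M.~Y. Vardi.
\newblock An automata-theoretic approach to linear temporal logic.
\newblock In {\em Logics for Concurrency}, volume 1043 of {\em LNCS}, pages
  238--266. Springer, 1996.

\bibitem{Wag79}
K.~Wagner.
\newblock On $\omega$-regular sets.
\newblock {\em Information and Control}, 43(2):123--177, 1979.

\bibitem{Zie98}
W.~Zielonka.
\newblock Infinite games on finitely coloured graphs with applications to
  automata on infinite trees.
\newblock {\em Theor. Comput. Sci.}, 200:135--183, 1998.

\end{thebibliography}

\appendix

\section{Counting the Nodes of Thin Sets}\label{app:count}

Here we prove Lemma~\ref{lem:count}. Let $T$ be a thin set, let $b_k$ be the
number of its branching nodes of depth $k-1$, and put $C_k=1+b_1+\cdots+b_k$.
Then $T$ has at most $C_k$ nodes of depth $k$. We show that
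\[
K=\max_{0\le k\le n}C_k2^{-k/2}
\]
is less than $29$.

Let $r_k$ and $s_k$ be the numbers of indices $j\le k$ with $d_j=0$ and $d_j=1$,
respectively, and let $\Delta_k=s_k-r_k$. A branching node of depth $k$ is
determined by its signature. The signature is in turn determined by the prefix
of the node of any length $j\le k$ together with the signature bits after
position $j$. For $0\le j\le k<n$, we thus have
\begin{equation}\label{eq:branch}
b_{k+1}\le
\begin{cases}
C_j\,2^{s_k-s_j}&\text{if }d_{k+1}=0,\\
C_j\,2^{r_k-r_j}&\text{if }d_{k+1}=1.
\end{cases}
\end{equation}
We claim that
\begin{equation}\label{eq:claim}
b_{k+1}\le(\sqrt K+6)\,2^{k/2}\qquad\text{for }0\le k<n.
\end{equation}
By symmetry, we may assume that $d_{k+1}=0$. If $\Delta_k\le0$,
then~\eqref{eq:branch} with $j=0$ gives $b_{k+1}\le2^{s_k}\le2^{k/2}$.

Let $\Delta_k>0$. Let $j_0$ be the last index before $k$ with
$\Delta_{j_0}=0$, and let $E$ be the maximum of $\Delta$ on $[j_0,k]$. For
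$1\le e\le E$, let $j_e$ be the first index after $j_0$ with $\Delta_{j_e}=e$.
Put $u_e=C_{j_e}2^{-r_{j_e}}$. As $r_{j_0}=j_0/2$, we have $u_0\le K$.

Fix $e<E$ and write $j=j_e$, $j'=j_{e+1}$. We bound $b_i$ for $j<i\le j'$. Note
that $0\le\Delta_{i-1}\le e=\Delta_j$ for all these $i$.
\begin{itemize}
\item Let $d_i=0$. Then $s_{i-1}-s_j\le r_{i-1}-r_j$, and~\eqref{eq:branch}
  gives $b_i\le C_j2^{r_{i-1}-r_j}$. As $i$ ranges over these indices, the
  exponent takes each of the values $0,\ldots,r_{j'}-r_j-1$ once. Their total
  contribution is at most $C_j(2^{r_{j'}-r_j}-1)$.
\item Let $d_i=1$. Then~\eqref{eq:branch} with the prefix of length $0$ gives
  $b_i\le2^{r_i}$. Such indices with the same value $r_i$ are consecutive, and
  each of them increases $\Delta$, so there are at most $e+1$ of them for each
  value. Their total contribution is at most $2(e+1)2^{r_{j'}}$.
\end{itemize}
Hence $C_{j'}\le C_j2^{r_{j'}-r_j}+2(e+1)2^{r_{j'}}$, that is,
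$u_{e+1}\le u_e+2(e+1)$. Summing over $e$ gives $u_E\le K+E(E+1)$.

Now we apply~\eqref{eq:branch} with $j=0$ and with $j=j_E$. Since
$s_{j_E}=r_{j_E}+E$ and $s_k=(k+\Delta_k)/2\le(k+E)/2$, we obtain
\begin{align*}
b_{k+1}&\le2^{s_k}\min\bigl(1,\,u_E2^{-E}\bigr)
\le2^{k/2}\min\bigl(2^{E/2},\,(K+E(E+1))2^{-E/2}\bigr)\\
&\le2^{k/2}\bigl(\sqrt K+E(E+1)2^{-E/2}\bigr).
\end{align*}
Every integer $E\ge0$ satisfies $E(E+1)\le6\cdot2^{E/2}$,
and~\eqref{eq:claim} follows.

Finally, summing~\eqref{eq:claim} yields
\[
C_k\le1+(\sqrt K+6)\,\frac{2^{k/2}-1}{\sqrt2-1}
\le\frac52(\sqrt K+6)\,2^{k/2}
\]
for all $k\le n$. Therefore $K\le\frac52\sqrt K+15$, which implies $K<29$.\qed

\end{document}
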